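\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathcal{F}}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\stw}{stw}
\DeclareMathOperator{\bx}{box}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prob}[thm]{Problem}

\title{\bf Representing Graphs of Bounded Treewidth by Boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The boxicity of a graph is the least $d$ such that the graph is the intersection graph of axis-parallel boxes in $\RR^d$. Chandran and Sivadasan conjectured that for every $k\geq 1$, some $k$-tree has boxicity $k+1$. We prove this conjecture, and conclude that the maximum boxicity of a graph of treewidth $k$ is exactly $k+1$. The lower bound survives the addition of edges: for all $k$ and $t$, there is a $k$-tree whose supergraphs of boxicity at most $k$ all have clique number greater than $t$. We also prove that the maximum boxicity of a graph of simple treewidth $k$ is exactly $k$. Finally, we answer a question of Liu, Norin and Wood by showing that rectangle graphs with clique number $3$ need not be contained in a strong product of two graphs of bounded treewidth. Our proofs adapt the method of Hendrey, Wood and Yip [arXiv:2508.11402] for directed products, with the two endpoints of an interval in place of the in-neighbours of a vertex.
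\end{abstract}

\section{Introduction}
\label{s:intro}

One way to understand a graph is to give its vertices coordinates in a few simple factors, so that adjacency is tested one factor at a time. When the factors are interval graphs, the number of factors required is the boxicity, a parameter introduced by Roberts~\cite{Roberts}. This paper determines how large the boxicity can be for graphs\footnote{Graphs are finite and simple. Treewidth, simple treewidth, $k$-trees and strong products are defined in Section~\ref{s:prelim}.} of given treewidth.

A \emph{box} in $\RR^d$ is a product of $d$ non-empty closed bounded intervals. A \emph{representation} of a graph $G$ in $\RR^d$ assigns a box to each vertex, so that two distinct vertices are adjacent if and only if their boxes intersect. The \emph{boxicity} $\bx(G)$ is the least $d$ for which such a representation exists.

Scheinerman~\cite{Scheinerman} proved that outerplanar graphs have boxicity at most $2$, and Thomassen~\cite{Thomassen} proved that planar graphs have boxicity at most $3$. The basic result relating boxicity to treewidth is the following.

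\begin{thm}[\cite{CS}]
\label{thm:CS}
Every graph $G$ satisfies $\bx(G)\leq\tw(G)+2$.
\end{thm}

Dvo\v{r}\'ak, Gon\c{c}alves, Lahiri, Tan and Ueckerdt~\cite{DGLTU} later represented every graph of treewidth $k$ by touching boxes in $\RR^{k+1}$, which lowers this bound by one. In the other direction, Chandran and Sivadasan~\cite{CS} constructed graphs of treewidth $k$ and boxicity $(1-o(1))k$. They also made the following conjecture, recorded in~\cite{BCR}.

\begin{conj}[Chandran and Sivadasan]
\label{conj:CS}
For every integer $k\geq 1$, there is a $k$-tree with boxicity $k+1$.
\end{conj}

The case $k=1$ says that some tree is not an interval graph. Bohra, Chandran and Raju~\cite{BCR} proved the case $k=2$ in 2006. As far as we know, the conjecture has remained open for all $k\geq3$.

\subsection{Treewidth and Simple Treewidth}

Our main result confirms Conjecture~\ref{conj:CS}.

\begin{thm}
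\label{thm:tw}
For every integer $k\geq1$, there is a $k$-tree with boxicity $k+1$. Moreover, $k+1$ is the maximum boxicity of a graph of treewidth at most $k$.
\end{thm}

The $k$-trees in Theorem~\ref{thm:tw} have many vertices attached to the same $k$-clique. Simple treewidth forbids this, and the restriction saves exactly one dimension.

\begin{thm}
\label{thm:stw}
For every integer $k\geq1$, the maximum boxicity of a graph of simple treewidth at most $k$ equals $k$.
\end{thm}

The graphs of simple treewidth at most $2$ are the outerplanar graphs, and those of simple treewidth at most $3$ are the planar graphs of treewidth at most $3$ (see~\cite{HWY,KU}). So the upper bound in Theorem~\ref{thm:stw} extends Scheinerman's theorem, and the treewidth $3$ case of Thomassen's theorem, to every dimension.

\subsection{Layouts of Bounded Ply}

Our lower bound does not require any particular pair of boxes to be disjoint. A \emph{layout} of $G$ in $\RR^d$ assigns a box to each vertex, so that adjacent vertices receive intersecting boxes. Its \emph{ply} is the largest number of vertices whose boxes share a point. Pairwise intersecting boxes have a common point, so the ply equals the clique number of the intersection graph of the boxes. Equivalently, $G$ has a layout in $\RR^d$ of ply at most $t$ if and only if $G$ has $d$ path-decompositions such that any $d$ bags, one from each, have at most $t$ vertices in common.

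\begin{thm}
\label{thm:ply}
For all integers $k,t\geq1$, there is a $k$-tree whose every layout in $\RR^k$ has ply greater than $t$.
\end{thm}

The earlier work closest to Theorem~\ref{thm:ply} is by Dujmovi\'c, Joret, Morin, Norin and Wood~\cite{DJMNW}. They proved the case $k=2$ by finding many rectangles with a common point in any layout of a large $2$-tree, and they discussed the connection with boxicity. We obtain Theorem~\ref{thm:ply} from a more general statement, Theorem~\ref{thm:guarded}, which also covers factors such as circular-arc graphs.

\subsection{Strong Products}

Liu, Norin and Wood~\cite{LNW} showed that graphs of treewidth $2$ need not be contained in a strong product of two graphs of bounded pathwidth. Theorem~\ref{thm:ply} gives the exact number of factors needed for every treewidth.

\begin{cor}
\label{cor:products}
For all integers $k,w\geq1$, there is a $k$-tree that is not contained in any strong product of $k$ graphs of pathwidth at most $w$. On the other hand, every graph of treewidth $k$ is contained in a strong product of $k+1$ stars.
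\end{cor}

The proof turns a product into a layout of bounded ply. Liu, Norin and Wood~\cite[Section~1.3]{LNW} asked about a weak converse: is every graph with a layout in $\RR^2$ of ply $t$ contained in a strong product of two graphs whose treewidth is bounded by a function of $t$? We show that the answer is no.

\begin{thm}
\label{thm:converse}
For every integer $w\geq1$, there is a graph with a layout in $\RR^2$ of ply at most $3$ that is not contained in $H_1\boxtimes H_2$ for any graphs $H_1$ and $H_2$ of treewidth at most $w$.
\end{thm}

\subsection{From Directed Products to Boxes}

Our method comes from the work of Hendrey, Wood and Yip~\cite{HWY} on directed products, in which an arc fixes each coordinate or moves it along an arc of the corresponding factor. They proved that two factors of bounded indegree and treewidth $k-1$ suffice for graphs of simple treewidth $k$, but not for graphs of treewidth $k$.

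For their negative result, they repeatedly attach vertices to every $k$-clique. Bounded indegree leaves only boundedly many positions behind a given clique, so some attached vertex must move forwards in one of the factors. They exchange such a `magnetic' vertex into the clique, and repeat. Intervals have a similar asymmetry. An interval that meets an interval $I$ either lies inside $I$ or contains one of its two endpoints. We treat the endpoints as in-neighbours, and containment as moving forwards. The exchange argument in~\cite{HWY} is specific to two factors. To handle $k$ factors, we introduce a nested induction that forces a single vertex to be magnetic in more and more factors at once.

For their positive result, Hendrey, Wood and Yip keep an unused position in reserve for each clique that might need one, and simple treewidth guarantees that the reserve suffices. We follow the same plan, reserving an empty cube for each clique.

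\medskip
\noindent\textbf{Summary of results.} Table~\ref{tab:summary} collects the bounds on the dimension. All entries are exact.

\begin{table}[ht]
\centering
\caption{The least dimension $d$ such that every graph in the class has a representation in $\RR^d$, or a layout in $\RR^d$ whose ply is bounded by a function of $k$.}
\label{tab:summary}
\medskip
\begin{tabular}{|c|c|c|}
\hline
\textbf{graph class} & \textbf{representation} & \textbf{layout of bounded ply}\\
\hline
$\tw(G)\leq k$ & $k+1$ (Theorem~\ref{thm:tw}) & $k+1$ (Theorems~\ref{thm:tw} and~\ref{thm:ply})\\
\hline
$\stw(G)\leq k$ & $k$ (Theorem~\ref{thm:stw}) & $k$ (Theorems~\ref{thm:stw} and~\ref{thm:ply})\\
\hline
\end{tabular}
\end{table}

\noindent\textbf{Organisation.} Section~\ref{s:prelim} gives the remaining definitions. Section~\ref{s:upper} proves the upper bound on boxicity. Section~\ref{s:lower} proves the lower bound, and completes the proofs of Theorems~\ref{thm:tw}, \ref{thm:stw} and~\ref{thm:ply}. Section~\ref{s:products} proves Corollary~\ref{cor:products} and Theorem~\ref{thm:converse}.

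\section{Preliminaries}
\label{s:prelim}

Let $[k]:=\{1,\dots,k\}$. A \emph{$k$-clique} is a set of $k$ pairwise adjacent vertices. To \emph{attach} a vertex to a clique $C$ is to add a new vertex with neighbourhood $C$. A \emph{$k$-tree} is a graph obtained from $K_{k+1}$ by repeatedly attaching a vertex to a $k$-clique. A $k$-tree has treewidth $k$ and clique number $k+1$. Each of its cliques lies in a $(k+1)$-clique, as can be seen by considering the last vertex of the clique to be added.

A \emph{tree-decomposition} of $G$ consists of a tree $T$ and \emph{bags} $B_x\subseteq V(G)$ for $x\in V(T)$, such that the ends of each edge share a bag, and the nodes whose bags contain a given vertex form a non-empty subtree of $T$. Its \emph{width} is the largest size of a bag minus one. The \emph{treewidth} $\tw(G)$ is the least width of a tree-decomposition of $G$. \emph{Path-decompositions} and \emph{pathwidth} are defined in the same way, with $T$ a path.

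A tree-decomposition is \emph{$k$-simple} if its width is at most $k$ and no set of $k$ vertices lies in three bags. The \emph{simple treewidth} $\stw(G)$ is the least $k\geq1$ for which $G$ has a $k$-simple tree-decomposition. An optimal tree-decomposition with as few nodes as possible has distinct bags, and so is $(\tw(G)+1)$-simple. Hence
\begin{equation}
\label{eq:stw}
\tw(G)\leq\stw(G)\leq\tw(G)+1.
\end{equation}
We use the following normal form.

\begin{lem}[{\cite[Appendix~B]{HWY}}]
\label{lem:smooth}
If $\stw(G)\leq k$ and $|V(G)|\geq k+1$, then $G$ has a $k$-simple tree-decomposition in which every bag has $k+1$ vertices, and the bags of adjacent nodes share exactly $k$ vertices.
\end{lem}

The \emph{strong product} $H_1\boxtimes\dots\boxtimes H_d$ has vertex set $V(H_1)\times\dots\times V(H_d)$. Two distinct vertices are adjacent if, in every coordinate, their entries are equal or adjacent. A graph is \emph{contained} in another if it is isomorphic to a subgraph of it.

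Given a layout in $\RR^d$, let $P_i(v)$ denote the $i$-th interval of the box of $v$. In a representation, vertices whose boxes share a point form a clique. Also, a representation extends to any higher dimension by giving all vertices the same interval in each new coordinate. This proves the following.

\begin{obs}
\label{obs:ply}
If $\bx(G)\leq d$, then $G$ has a layout in $\RR^d$ whose ply is at most the clique number of $G$.
\end{obs}

\section{Upper Bounds on Boxicity}
\label{s:upper}

This section shows that $\bx(G)\leq\stw(G)$ for every graph $G$. We first put $G$ in a convenient form. A \emph{$k$-stacking} with \emph{root} $Z$ is a graph obtained from a complete graph on a set $Z$ of $k$ vertices by repeatedly attaching a vertex to a $k$-clique, where no $k$-clique is used twice.

\begin{lem}
\label{lem:stacking}
If $\stw(G)\leq k$, then $G$ is a subgraph of $H-Z$ for some $k$-stacking $H$ with root $Z$.
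\end{lem}

\begin{proof}
By adding isolated vertices, assume that $|V(G)|\geq k+1$. Take the tree-decomposition from Lemma~\ref{lem:smooth}, and root its tree at a node $r$ of degree at most $1$. Write $B_r=\{v_1,\dots,v_{k+1}\}$, where $v_1$ lies in no other bag. Let $Z=\{z_1,\dots,z_k\}$ be a clique of new vertices.

We build $H$ in two phases. First, for $j=1,\dots,k+1$, attach $v_j$ to
\[
\{v_i:i<j\}\cup\{z_i:j\leq i\leq k\}.
\]
Now $B_r$ is a clique. Second, visit the remaining nodes in order of their distance from $r$. At a node $x$ with parent $y$, attach the unique vertex of $B_x\setminus B_y$ to $B_x\cap B_y$. Every bag becomes a clique, so $G$ is a subgraph of $H-Z$.

The cliques used in the first phase are distinct, and each meets $Z\cup\{v_1\}$. No clique used in the second phase meets $Z\cup\{v_1\}$. A clique used twice in the second phase would lie in the bags at the ends of two distinct edges of the tree, and thus in three bags. So no clique is used twice.
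\end{proof}

Suppose that the vertices of a $k$-clique $C$ have been assigned boxes in $\RR^k$. A cube $Q=\prod_{i\in[k]}[a_i,a_i+L]$ with $L>0$ is a \emph{corner} of $C$ if there is an ordering $c_1,\dots,c_k$ of $C$ such that, for each $i\in[k]$,
\begin{itemize}
\item the right endpoint of $P_i(c_i)$ is $a_i$, and
\item $[a_j,a_j+L]\subseteq P_j(c_i)$ for every $j\neq i$.
\end{itemize}
Thus the box of $c_i$ forms the $i$-th wall of $Q$.

Placing each new vertex in such a corner is a known technique for planar $3$-trees (see~\cite{Bremner}). The last step of the next proof, which deletes edges by moving facets, is taken from~\cite{DGLTU}.

\begin{thm}
\label{thm:upper}
Every graph $G$ with $\stw(G)\leq k$ has a representation in $\RR^k$.
\end{thm}

\begin{proof}
Let $H$ and $Z=\{z_1,\dots,z_k\}$ be as in Lemma~\ref{lem:stacking}. Let $H_n$ be the graph obtained after $n$ attachments in the construction of $H$. Call a $k$-clique of $H_n$ \emph{free} if it was not used in these $n$ attachments. We assign boxes one vertex at a time, preserving the following properties.
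\begin{enumerate}[label=\textbf{(I\arabic*):},leftmargin=4em]
\item The boxes form a representation of $H_n$.
\item Each free $k$-clique $C$ of $H_n$ has a designated corner $Q_C$.
\item The cube $Q_C$ meets the box of no vertex outside $C$.
\item The designated corners are pairwise disjoint.
\end{enumerate}
For $n=0$, let $P_i(z_i):=[-1,0]$, let $P_j(z_i):=[0,1]$ for $j\neq i$, and let $Q_Z:=[0,1]^k$. Each box contains the origin, and (I1)--(I4) hold.

Suppose that the next vertex $v$ is attached to the free clique $C$. Write $Q_C=a+[0,L]^k$, where $a=(a_1,\dots,a_k)$, and let $c_1,\dots,c_k$ be the corresponding ordering of $C$. Give $v$ the box $a+[0,L/2]^k$. The clique $C$ is no longer free, and the new free cliques are $C_i:=(C\setminus\{c_i\})\cup\{v\}$ for $i\in[k]$. With $e_i$ the $i$-th unit vector, define
\[
Q_{C_i}:=a+\tfrac{L}{2}e_i+[0,L/4]^k\subseteq Q_C.
\]
We verify the four properties for $H_{n+1}$.
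\begin{enumerate}[label=\textbf{(I\arabic*):},leftmargin=4em]
\item The point $a$ lies in the boxes of $v,c_1,\dots,c_k$. The box of $v$ lies in $Q_C$, so it meets no other box.
\item Order $C_i$ by putting $v$ in place of $c_i$. The right endpoint of $P_i(v)$ is $a_i+L/2$, and $[a_j,a_j+L/4]\subseteq P_j(v)$ for $j\neq i$. So $v$ forms the $i$-th wall of $Q_{C_i}$. For $j\neq i$, the vertex $c_j$ forms the $j$-th wall, since $Q_{C_i}\subseteq Q_C$ and the $j$-th interval of $Q_{C_i}$ begins at $a_j$.
\item The cube $Q_{C_i}$ lies in $Q_C$, so it can meet only the boxes of $C\cup\{v\}$. It misses the box of $c_i$ in coordinate $i$. Each remaining old corner is disjoint from $Q_C$, and hence from the box of $v$.
\item For $i\neq j$, the cubes $Q_{C_i}$ and $Q_{C_j}$ are disjoint in coordinate $i$. Both lie in $Q_C$, so they miss the remaining old corners.
\end{enumerate}

This produces a representation of $H$. Discard the boxes of the vertices not in $G$, and choose $\varepsilon>0$ smaller than the side length of every remaining cube. For each $v\in V(G)$, with $a$, $L$ and $c_1,\dots,c_k$ as they were when $v$ was attached, and for each $i$ with $vc_i\notin E(G)$, move the left endpoint of $P_i(v)$ from $a_i$ to $a_i+\varepsilon$. No right endpoint moves.

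Boxes have only shrunk, so vertices that are non-adjacent in $H$ still have disjoint boxes. Every edge of $H$ between two vertices of $G$ has the form $vc_i$, where $v$ is its later end. If $vc_i\notin E(G)$, then $P_i(v)$ and $P_i(c_i)$ are now disjoint. Suppose that $vc_i\in E(G)$. Then $P_i(v)$ and $P_i(c_i)$ both still contain $a_i$. For $j\neq i$, the intervals $P_j(v)$ and $P_j(c_i)$ both contain $a_j+L/2$, because their left endpoints are at most $a_j+\varepsilon<a_j+L/2$. Hence the boxes represent $G$.
\end{proof}

By~\eqref{eq:stw}, Theorem~\ref{thm:upper} also recovers the bound $\bx(G)\leq\tw(G)+1$ of~\cite{DGLTU}.

\section{Lower Bounds on Boxicity}
\label{s:lower}

We begin by isolating the property of intervals that replaces bounded indegree. A family $\FF$ of non-empty sets is \emph{$c$-guarded} if each $A\in\FF$ has a set $\partial A$ of at most $c$ elements, called its \emph{guards}, such that for every $A'\in\FF$,
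\[
A'\cap A\neq\varnothing\quad\Longrightarrow\quad A'\subseteq A\ \text{ or }\ A'\cap\partial A\neq\varnothing.
\]

\begin{obs}
\label{obs:intervals}
The non-empty closed bounded intervals of $\RR$ form a $2$-guarded family, with the endpoints as guards. The same is true of the closed arcs of a circle.
\end{obs}

Fix $k\geq1$. Let $G_0:=K_{k+1}$, and obtain $G_{n+1}$ from $G_n$ by attaching one new vertex to each $k$-clique of $G_n$. Each $G_n$ is a $k$-tree, and is an induced subgraph of $G_{n+1}$. These graphs are standard; for example, Wiechert~\cite{Wiechert} used them for queue layouts. Since every clique of $G_n$ lies in a $(k+1)$-clique, we have the following.

\begin{obs}
\label{obs:attach}
For every clique $C$ of $G_n$ with $|C|\leq k$, some vertex of $V(G_{n+1})\setminus V(G_n)$ is adjacent to every vertex of $C$.
\end{obs}

The next theorem is the main technical result of the paper.

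\begin{thm}
\label{thm:guarded}
Let $c,k,t\geq1$ be integers, and let
\[
N:=\prod_{s=0}^{k}\left(t\binom{k}{s}c^{\,k-s}+1\right).
\]
For each $i\in[k]$, let $\FF_i$ be a $c$-guarded family, and let $P_i:V(G_N)\to\FF_i$ be a map such that $P_i(u)\cap P_i(v)\neq\varnothing$ for every edge $uv$ of $G_N$. Then there is a set $X$ of $t+1$ vertices of $G_N$ such that $\bigcap_{v\in X}P_i(v)\neq\varnothing$ for every $i\in[k]$.
\end{thm}

\begin{proof}
Assume that there is no such set $X$. Fix a set of guards for each member of each $\FF_i$. For $s\in\{0,\dots,k\}$, let
\[
M_s:=t\binom{k}{s}c^{\,k-s}+1.
\]
Let $N_0:=1$ and $N_{s+1}:=M_sN_s$, so that $N_{k+1}=N$.

A \emph{frame} in $G_n$ is a tuple $h=(h_1,\dots,h_k)$ of vertices of $G_n$, any two of which are equal or adjacent. The vertex $h_i$ is responsible for the $i$-th factor, and one vertex may be responsible for several factors. A frame $h'$ \emph{refines} a frame $h$ if $P_i(h'_i)\subseteq P_i(h_i)$ for every $i\in[k]$. This relation is reflexive and transitive. A vertex $v$ is \emph{$(h,i)$-magnetic} if $P_i(v)\subseteq P_i(h_i)$.

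\begin{claim}
\label{claim:exchange}
Let $s\in\{0,\dots,k+1\}$, let $n\geq0$ satisfy $n+N_s\leq N$, and let $h$ be a frame in $G_n$. Then there are a frame $h'$ in $G_{n+N_s}$, a vertex $v\in V(G_{n+N_s})\setminus V(G_n)$, and a set $S\subseteq[k]$ with $|S|=s$, such that:
\begin{enumerate}[label=\textbf{\textup{(C\arabic*):}},leftmargin=4em]
\item $h'$ refines $h$;
\item $v$ is equal or adjacent to $h'_i$ for every $i\in[k]$;
\item $h'_i=v$ for every $i\in S$.
\end{enumerate}
\end{claim}

\begin{proof}
We use induction on $s$. For $s=0$, take $h':=h$ and $S:=\varnothing$, and let $v$ be given by Observation~\ref{obs:attach} for the clique $\{h_1,\dots,h_k\}$.

Assume that the claim holds for some $s\leq k$. Let $h$ be a frame in $G_n$, where $n+N_{s+1}\leq N$. Set $h^0:=h$. For $m=1,\dots,M_s$ in turn, apply the induction hypothesis to the frame $h^{m-1}$ in $G_{n+(m-1)N_s}$. This yields a frame $h^m$ in $G_{n+mN_s}$, a vertex
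\[
v_m\in V(G_{n+mN_s})\setminus V(G_{n+(m-1)N_s}),
\]
and a set $S_m\subseteq[k]$ of size $s$. The vertices $v_m$ are distinct, and they all lie in $V(G_{n+N_{s+1}})\setminus V(G_n)$. By (C1), $h^{m}$ refines $h^{\ell}$ whenever $0\leq\ell\leq m$. We now compare each $v_m$ with the \emph{original} frame $h$.

\medskip
\noindent\textbf{Case 1:} For some $m$ and some $j\in[k]\setminus S_m$, the vertex $v_m$ is $(h,j)$-magnetic.

Obtain $h'$ from $h^m$ by exchanging its $j$-th entry for $v_m$. By (C2) for $h^m$ and $v_m$, the tuple $h'$ is a frame, and $v_m$ is equal or adjacent to each of its entries. We have $P_j(h'_j)=P_j(v_m)\subseteq P_j(h_j)$ by the choice of $j$. For $i\neq j$, we have $P_i(h'_i)=P_i(h^m_i)\subseteq P_i(h_i)$. So $h'$ refines $h$. Finally, $h'_i=v_m$ for every $i\in S_m\cup\{j\}$. Thus $h'$, $v_m$ and $S_m\cup\{j\}$ satisfy the claim for $s+1$.

\medskip
\noindent\textbf{Case 2:} For every $m$ and every $j\in[k]\setminus S_m$, the vertex $v_m$ is not $(h,j)$-magnetic.

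Consider such $m$ and $j$. By (C2), the set $P_j(v_m)$ meets $P_j(h^m_j)$, which is a subset of $P_j(h_j)$. So $P_j(v_m)$ meets $P_j(h_j)$ without being contained in it. Therefore $P_j(v_m)$ contains a guard $g_{m,j}\in\partial P_j(h_j)$.

Define the \emph{type} of $m$ to be the set $S_m$ together with the tuple $(g_{m,j}:j\in[k]\setminus S_m)$. All these guards belong to the fixed frame $h$, so there are at most $\binom{k}{s}c^{\,k-s}$ types. By the choice of $M_s$, some $t+1$ indices $m_0<\dots<m_t$ have the same type, say $S$ and $(g_j:j\in[k]\setminus S)$. Let $X:=\{v_{m_0},\dots,v_{m_t}\}$.

For $j\in[k]\setminus S$, the element $g_j$ lies in $P_j(v)$ for every $v\in X$. For $i\in S$ and $r\in\{0,\dots,t\}$, property (C3) and the fact that $h^{m_t}$ refines $h^{m_r}$ give
\[
P_i(v_{m_t})=P_i(h^{m_t}_i)\subseteq P_i(h^{m_r}_i)=P_i(v_{m_r}).
\]
So $\bigcap_{v\in X}P_i(v)=P_i(v_{m_t})\neq\varnothing$. Hence $X$ is a set of the kind we assumed not to exist, and Case~2 cannot occur.
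\end{proof}

Apply Claim~\ref{claim:exchange} with $s=k+1$, with $n=0$, and with any frame in $G_0$. It gives a subset of $[k]$ of size $k+1$, which is the desired contradiction.
\end{proof}

We now deduce the results on boxes stated in Section~\ref{s:intro}.

\begin{proof}[Proof of Theorem~\ref{thm:ply}]
Let $N$ be as in Theorem~\ref{thm:guarded} with $c=2$, and consider a layout of $G_N$ in $\RR^k$. By Observation~\ref{obs:intervals}, Theorem~\ref{thm:guarded} applies to the maps $P_1,\dots,P_k$. It gives $t+1$ vertices whose intervals share a point in every coordinate. Their boxes therefore share a point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tw}]
Every graph of treewidth at most $k$ has boxicity at most $k+1$, by~\eqref{eq:stw} and Theorem~\ref{thm:upper}. Let $G$ be the $k$-tree from Theorem~\ref{thm:ply} with $t=k+1$. Since $G$ has clique number $k+1$, Observation~\ref{obs:ply} shows that $\bx(G)>k$. So $\bx(G)=k+1$.
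\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stw}]
The upper bound is Theorem~\ref{thm:upper}. For $k=1$, it is attained by the $3$-vertex path. For $k\geq2$, Theorem~\ref{thm:tw} gives a $(k-1)$-tree with boxicity $k$, and this graph has simple treewidth at most $k$ by~\eqref{eq:stw}.
\end{proof}

By Observation~\ref{obs:intervals}, the same argument shows that the $k$-tree in Theorem~\ref{thm:tw} is not even the intersection of $k$ circular-arc graphs. Theorem~\ref{thm:tw} also shows that the dimension $k+1$ of the touching representations in~\cite{DGLTU} cannot be reduced.

\section{Boxes and Strong Products}
\label{s:products}

\begin{proof}[Proof of Corollary~\ref{cor:products}]
Let $G$ be the $k$-tree from Theorem~\ref{thm:ply} with $t=(w+1)^k$. Suppose that $G$ is contained in $H_1\boxtimes\dots\boxtimes H_k$, where each $H_i$ has pathwidth at most $w$. Number the bags of an optimal path-decomposition of $H_i$ in order. For $x\in V(H_i)$, let $I_i(x)$ be the real interval from the first to the last index of a bag containing $x$. Equal or adjacent vertices receive intersecting intervals, and each real number lies in the intervals of at most $w+1$ vertices. Assign the box $I_1(x_1)\times\dots\times I_k(x_k)$ to the vertex $(x_1,\dots,x_k)$. This gives a layout of $G$ in $\RR^k$ of ply at most $(w+1)^k$, a contradiction.

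For the second statement, a graph of treewidth $k$ has a proper colouring with colours $1,\dots,k+1$. Let the $i$-th star have the vertices of colour $i$ as its leaves. Map a vertex $v$ of colour $i$ to the tuple with entry $v$ in coordinate $i$, and with the centre in every other coordinate. This map is injective. In each coordinate, at least one end of any edge is mapped to the centre, so edges are mapped to edges.
\end{proof}

The last proof again attaches many vertices to a set, in order to control the projections of that set. As in~\cite{HWY}, the point is that more than $pq$ vertices cannot fit in the product of a $p$-set and a $q$-set. We use two standard facts: $\tw(K_{m,m})=m$, and $\tw(K_c\boxtimes H)\leq c(\tw(H)+1)-1$.

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Let $c:=2w+1$ and $m:=c^2+1$. Consider words over the alphabet $[m]$, and let $\lambda$ be the empty word. For each word $\sigma$ of length at most $c$, take a copy $W_\sigma$ of $K_{m,m}$ with sides $\{a_{\sigma,j}:j\in[m]\}$ and $\{b_{\sigma,j}:j\in[m]\}$. For each word $\tau$ of length $c+1$, define
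\[
A_\tau:=\{a_{\sigma,j}:\sigma\text{ is a proper prefix of }\tau,\ j\in[m]\}\ \cup\ \{b_{\sigma,j}:\sigma j\text{ is a prefix of }\tau\}.
\]
Obtain $G$ from the disjoint union of the graphs $W_\sigma$ by adding, for each such $\tau$, a set $X_\tau$ of $m$ new vertices, each adjacent to all of $A_\tau$.

\begin{claim}
\label{claim:layout}
$G$ has a layout in $\RR^2$ of ply at most $3$.
\end{claim}

\begin{proof}
Let $J_\lambda:=[0,1]$. For each word $\sigma$ of length at most $c$, let $J_{\sigma1},\dots,J_{\sigma m}$ be pairwise disjoint closed subintervals of $J_\sigma$ of positive length. If $\sigma$ has length $\ell$, assign the boxes
\[
a_{\sigma,j}\mapsto J_\sigma\times\left\{\ell+\tfrac{j}{m+1}\right\},\qquad
b_{\sigma,j}\mapsto J_{\sigma j}\times\left[\ell+\tfrac{1}{m+1},\ \ell+\tfrac{m}{m+1}\right].
\]
Assign to the vertices of $X_\tau$ the boxes $\{x\}\times[0,c+1]$, for $m$ distinct points $x\in J_\tau$. Adjacent vertices receive intersecting boxes. The boxes of the vertices $a_{\sigma,j}$ are pairwise disjoint. So are those of the vertices $b_{\sigma,j}$, and so are those of the vertices in $\bigcup_\tau X_\tau$. Hence the ply is at most $3$.
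\end{proof}

Suppose that $G$ is contained in $H_1\boxtimes H_2$, where $H_1$ and $H_2$ have treewidth at most $w$. Fix such an embedding, and let $\pi_i:V(G)\to V(H_i)$ be its $i$-th coordinate. Since $m>c^2$, every set of $m$ vertices of $G$ has more than $c$ images under $\pi_1$ or under $\pi_2$. In particular, by symmetry we may assume that $|\pi_2(R)|>c$, where $R:=\{a_{\lambda,j}:j\in[m]\}$.

\begin{claim}
\label{claim:small}
$|\pi_1(A_\tau)|\leq c$ for every word $\tau$ of length $c+1$.
\end{claim}

\begin{proof}
For $i\in\{1,2\}$, each vertex of $\pi_i(A_\tau)$ is equal or adjacent to each vertex of $\pi_i(X_\tau)$. If both sets had at least $c+1=2w+2$ elements, then $H_i$ would contain $K_{w+1,w+1}$, which has treewidth $w+1$. So at least one of the two sets has at most $c$ elements.

Since $R\subseteq A_\tau$, we have $|\pi_2(A_\tau)|>c$, and thus $|\pi_2(X_\tau)|\leq c$. As $|X_\tau|=m$, it follows that $|\pi_1(X_\tau)|>c$. Hence $|\pi_1(A_\tau)|\leq c$.
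\end{proof}

We now choose words $\sigma_0,\dots,\sigma_{c+1}$, where $\sigma_\ell$ has length $\ell$, and vertices $u_0,\dots,u_c$ with distinct images under $\pi_1$. Start with $\sigma_0:=\lambda$. Suppose that $\sigma_\ell$ and $u_0,\dots,u_{\ell-1}$ have been chosen, where $\ell\leq c$. Let $F:=\pi_1(\{u_0,\dots,u_{\ell-1}\})$, so $|F|\leq c$. If $\pi_1$ mapped all of $W_{\sigma_\ell}$ into $F$, then $K_{m,m}$ would be contained in $K_c\boxtimes H_2$, whose treewidth is less than $c(w+1)\leq c^2<m$. So some vertex $u_\ell$ of $W_{\sigma_\ell}$ has $\pi_1(u_\ell)\notin F$. We have $u_\ell\in\{a_{\sigma_\ell,j},b_{\sigma_\ell,j}\}$ for some $j\in[m]$, and we set $\sigma_{\ell+1}:=\sigma_\ell j$.

Let $\tau:=\sigma_{c+1}$. Then $u_0,\dots,u_c\in A_\tau$, so $|\pi_1(A_\tau)|\geq c+1$. This contradicts Claim~\ref{claim:small}.
\end{proof}

\section{A Problem about Pathwidth}

Theorems~\ref{thm:tw} and~\ref{thm:stw} determine the maximum boxicity for treewidth and for simple treewidth. We do not know the answer for pathwidth.

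\begin{prob}
What is the maximum boxicity of a graph of pathwidth $k$?
\end{prob}

Two remarks are relevant:
\begin{itemize}
\item By Theorem~\ref{thm:tw}, the answer is at most $k+1$. This is not attained for $k=1$, since graphs of pathwidth $1$ are interval graphs.
\item A graph of pathwidth $k$ has a layout in $\RR^1$ of ply at most $k+1$. So Theorem~\ref{thm:ply} has no analogue for pathwidth, and a lower bound must exploit the disjointness of specific pairs of boxes.
\end{itemize}

\begin{thebibliography}{99}
\small

\bibitem{BCR}
Ankur Bohra, L.~Sunil Chandran, and J.~Krishnam Raju.
Boxicity of series-parallel graphs.
\emph{Discrete Math.}, 306(18):2219--2221, 2006.

\bibitem{Bremner}
David Bremner, William Evans, Fabrizio Frati, Laurie Heyer, Stephen~G. Kobourov, William~J. Lenhart, Giuseppe Liotta, David Rappaport, and Sue~H. Whitesides.
On representing graphs by touching cuboids.
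In \emph{Proc. Graph Drawing (GD 2012)}, vol.~7704 of \emph{Lecture Notes in Comput. Sci.}, pp.~187--198. Springer, 2013.

\bibitem{CS}
L.~Sunil Chandran and Naveen Sivadasan.
Boxicity and treewidth.
\emph{J. Combin. Theory Ser. B}, 97(5):733--744, 2007.

\bibitem{DJMNW}
Vida Dujmovi\'c, Gwena\"el Joret, Pat Morin, Sergey Norin, and David~R. Wood.
Orthogonal tree decompositions of graphs.
\emph{SIAM J. Discrete Math.}, 32(2):839--863, 2018.

\bibitem{DGLTU}
Zden\v{e}k Dvo\v{r}\'ak, Daniel Gon\c{c}alves, Abhiruk Lahiri, Jane Tan, and Torsten Ueckerdt.
On comparable box dimension.
In \emph{Proc. 38th Int'l Symp. on Computational Geometry (SoCG 2022)}, vol.~224 of \emph{LIPIcs}, pp.~38:1--38:14, 2022.

\bibitem{HWY}
Kevin Hendrey, David~R. Wood, and Jung Hon Yip.
Embedding graphs of simple treewidth into sparse products.
2025, arXiv:2508.11402.

\bibitem{KU}
Kolja Knauer and Torsten Ueckerdt.
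Simple treewidth.
In \emph{Midsummer Combinatorial Workshop Prague}, 2012.

\bibitem{LNW}
Chun-Hung Liu, Sergey Norin, and David~R. Wood.
Product structure and tree-decompositions.
2024, arXiv:2410.20333.

\bibitem{Roberts}
Fred~S. Roberts.
On the boxicity and cubicity of a graph.
In \emph{Recent Progress in Combinatorics}, pp.~301--310. Academic Press, 1969.

\bibitem{Scheinerman}
Edward~R. Scheinerman.
\emph{Intersection classes and multiple intersection parameters of graphs}.
Ph.D. thesis, Princeton University, 1984.

\bibitem{Thomassen}
Carsten Thomassen.
Interval representations of planar graphs.
\emph{J. Combin. Theory Ser. B}, 40(1):9--20, 1986.

\bibit{Wiechert}
Veit Wiechert.
On the queue-number of graphs with bounded tree-width.
\emph{Electron. J. Combin.}, 24(1):\#P1.65, 2017.

\end{thebibliography}
\end{document}
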